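\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\nh}{\nabla_h^{\varepsilon}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Capillary-gravity waves beyond the KP time scale]
{Existence beyond the KP time scale for 3-D capillary-gravity waves in the long wave regime}
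\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ming, Zhang and Zhang solved the water wave system with surface tension, in the weakly transverse long wave regime, on $[0,T/\eps]$ for some $T>0$. For sufficiently smooth long-wave data of arbitrary size and every Bond number $\alpha>0$, $\alpha\neq\frac13$, we prove that the solution exists on $[0,\eps^{-1-\delta}]$, where $\delta>0$ is an absolute constant. On $[0,T/\eps]$ it is bounded uniformly in $\eps$ for \emph{every} $T$, with no loss of derivatives. This last assertion is false for $\alpha=\frac13$. We obtain the same gain in the degenerate scaling, and we justify the Kadomtsev-Petviashvili (KP) approximation with an algebraic rate and no zero-mass condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}

We study a three-dimensional layer of ideal irrotational fluid over a fixed bottom, driven by gravity and surface tension. In the weakly transverse long wave regime, with small parameter $\eps$, the surface splits into two counter-propagating waves. On the time scale $1/\eps$ each of them follows a KP equation. The question addressed here is whether the water wave survives beyond this scale.

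Existence on $[0,T/\eps]$, for some $T$ depending on the size of the data, is due to Alvarez-Samaniego and Lannes \cite{AL} without surface tension, and to Ming, Zhang and Zhang \cite{MZZ} with it. Lannes \cite{La} removed the loss of derivatives in these results. Large variations of the bottom were allowed by M\'esognon-Gireau \cite{MG} and recently, without surface tension, by Fradin and Melinand \cite{FM}. All of these works concern the time scale $1/\eps$. On that scale the KP approximation was justified in \cite{AL,MZZ2}, under zero-mass conditions on the data.

Longer times are known in other settings. Global solutions have been constructed for data so small that dispersion dominates the nonlinearity; see \cite{DIPP,Wa,IPT}. For Boussinesq-type models, Strichartz estimates give improved lifespans \cite{MT,TS}. In the KP regime, however, nonlinearity and dispersion have the same size, and the limit is a KP equation with large data. For some one-dimensional models with such a balance, the KdV approximation has been extended by logarithmic factors \cite{KP,HJ}. We know of no existence result beyond the scale $1/\eps$ for water waves with general data in the KP regime.

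\subsection{The nondimensionalized system and main results}

Let $\nh=(\p_x,\sqrt\eps\p_y)$. With amplitude parameter $\eps$, shallowness parameter $\mu$ and Bond number $\alpha$, the elevation $\zeta$ and the surface potential $\psi$ solve
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\p_t\zeta-\mu^{-1}G\psi=0,\\
&\p_t\psi+\zeta+\frac\eps2|\nh\psi|^2-\frac{\eps\mu}2\frac{(\mu^{-1}G\psi+\eps\nh\zeta\cdot\nh\psi)^2}{1+\eps^2\mu|\nh\zeta|^2}\\
&\qquad=\alpha\mu\nh\cdot\frac{\nh\zeta}{\sqrt{1+\eps^2\mu|\nh\zeta|^2}},\qquad(\zeta,\psi)|_{t=0}=(\zeta_0,\psi_0).
\end{aligned}\right.
\end{equation}
Here $G\psi=(\p_z\Phi-\eps\mu\nh\zeta\cdot\nh\Phi)|_{z=\eps\zeta}$. The potential $\Phi$ solves $\p_z^2\Phi+\mu\nh\cdot\nh\Phi=0$ in $\{-1+\eps b<z<\eps\zeta\}$, equals $\psi$ on the surface, and has zero conormal derivative on the bottom. The KP regime is $\mu=\eps$. The degenerate regime of \cite{MZZ} is $\mu=\sqrt\eps$, $\alpha=\frac13+\theta\mu$; in that regime our $\eps$ is their $\eps^2$.

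For a frequency $k=(\xi,\eta)$ we set
\begin{gather*}
r=(\xi^2+\eps\eta^2)^{1/2},\quad a=(1+\alpha\mu r^2)^{1/2},\quad p=\big(\mu^{-1/2}r\tanh(\sqrt\mu r)\big)^{1/2},\\
\omega=ap,\qquad\Lambda=1+\omega+|\eta|.
\end{gather*}
The same letters denote the corresponding Fourier multipliers.

\begin{defi}
$X^n$ is the space of real pairs $(\zeta,\psi)$ with finite semi-norm
\[|(\zeta,\psi)|_{X^n}=|\Lambda^na\zeta|_2+|\Lambda^np\psi|_2.\]
\end{defi}

This semi-norm controls $|\zeta|_{H^n}+|\nh\psi|_{H^{n-1/2}}$ uniformly in $\eps$.

\begin{thm}\label{main}
There are absolute constants $\delta>0$, $n_0$ and $C_*$ with the following property. Let $\mu=\eps$, $\alpha>0$, $\alpha\ne\frac13$, let $n\ge n_0$ be an integer, and let $M_0>0$. There exist $\eps_0,C>0$, depending only on $\alpha,n,M_0$, such that if $0<\eps\le\eps_0$ and
\begin{equation}\label{data}
|(\zeta_0,\psi_0)|_{X^n}+|\Lambda^nab|_2\le M_0,
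\end{equation}
then \eqref{ww} has a unique solution of class $L^\infty_tX^n\cap C_tX^{n-1}$ on $[0,\eps^{-1-\delta}]$. On this interval
\begin{equation}\label{bounds}
|(\zeta,\psi)(t)|_{X^4}\le C(1+\eps t)^{C_*},\qquad|(\zeta,\psi)(t)|_{X^n}\le e^{C(1+\eps t)^{C_*+1}}.
\end{equation}
In particular, for every $T>0$ the solutions stay bounded in $X^n$ on $[0,T/\eps]$ as $\eps\to0$.
\end{thm}

\begin{rmk}
The semi-norm $\mathfrak X^n$ of \cite{MZZ} is equivalent to the one obtained by replacing $\Lambda$ with the larger weight $1+r^2+|\eta|$. So \eqref{data} holds for data bounded in $\mathfrak X^n$ and $b\in H^{2n+1}$. These are the hypotheses of \cite[Theorem 1.1]{MZZ}, with a higher regularity threshold. No smallness, localization or zero-mass condition is added.
\end{rmk}

\begin{thm}[Degenerate case]\label{degen}
Theorem \ref{main} also holds for $\mu=\sqrt\eps$ and $\alpha=\frac13+\theta\mu$ with fixed $\theta\ge0$. The constants $\eps_0,C$ then depend on $\theta,n,M_0$.
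\end{thm}

In the notation of \cite[Theorem 1.2]{MZZ}, this replaces $T/\eps^2$ by $\eps^{-2-2\delta}$.

For the last result, put $\gamma=\frac\alpha2-\frac16$, $c_0=\frac3{4\sqrt2}$ and $\phi(k)=\gamma\xi^3+\frac{\eta^2}{2\xi}$. The KP equations, understood in Duhamel form, are
\begin{equation}\label{KP}
\p_\tau Z_\pm\pm\big(i\phi(D)Z_\pm+c_0\p_x(Z_\pm^2)\big)=0,\qquad Z_\pm(0)=(\zeta_0\pm\p_x\psi_0)/\sqrt2.
\end{equation}

\begin{thm}\label{approx}
Let $\mu=\eps$.

{\rm(i)} In the setting of Theorem \ref{main}, for $\eps$ small, \eqref{KP} has solutions in $C([0,|\log\eps|^\delta];H^3)$, and for $0\le t\le\eps^{-1}|\log\eps|^\delta$,
\[\sup_{x,y}\Big|\zeta(t,x,y)-\frac{Z_+(\eps t,x-t,y)+Z_-(\eps t,x+t,y)}{\sqrt2}\Big|\le\eps^\delta.\]

{\rm(ii)} Let $\alpha=\frac13$ and $b=0$. There are $\zeta_0,\psi_0\in C_c^\infty(\R^2)$ and $T_0<\infty$ such that along no sequence $\eps\to0$ does \eqref{ww} have solutions on $[0,T_0/\eps]$ that are uniformly bounded in $X^{n_0}$.
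\end{thm}

\begin{rmk}
Thus, for $\alpha>0$, uniform bounds hold for all data and all $T$ if and only if $\alpha\ne\frac13$. On the other hand, our $\delta$ is very small and our $n_0$ very large. We do not determine the true lifespan, and we neither prove nor disprove global existence.
\end{rmk}

\subsection{Scheme of the proof, organization and notations}

Comparing the solution with a KP solution by Gronwall's lemma can only gain logarithms. We show instead that the solution stays at frequencies of size $K$ for a slow time $\tau=\eps t$ of size $K^c$.

Section 2 collects estimates for the KP equations. In Section 3 we observe that, thanks to surface tension, all Taylor coefficients of the Hamiltonian have bounded symbols, and that the cubic one is smoothing. Section 4 turns this into an energy estimate for the very high frequencies; it differentiates in time, as in \cite{RT,La,MG}. In Section 5 we reduce the low frequencies to the KP equations. Section 6 is the core of the paper. There we bound the flux through frequency $K$, using a weight adapted to the resonances. The theorems are proved in Sections 7 and 8.

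Several ideas are borrowed. Almost conserved weighted norms come from \cite{CKSTT}, and partial normal forms for water waves from \cite{IP}. Frequency-dependent time intervals are used as in \cite{KT,Ke,IKT}, and Lemma \ref{LW} is a variant of the trilinear estimate of \cite{IKT}. Polynomial growth for the exact KP-II equation is known \cite{IMT}. Energy estimates around a background wave appear in \cite{MST}. The blow-up argument follows the method of Sideris \cite{Si}.

We write $|\cdot|_q$ for the $L^q$ norm in $(x,y)$, $\|\cdot\|_q$ for the $L^q$ norm in $k$, and $\jb s=(1+s^2)^{1/2}$. Constants in $\lesssim$ may depend on $\alpha$ (or $\theta$), $n$ and $M_0$, but never on $\eps,K,T$. The function $\chi$ is a smooth even cutoff with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. We use the subadditive parabolic size
\[\rho(k)=\max(|\xi|,|\eta|^{1/2}).\]
The symbol $\int_*$ denotes integration over $k_1+\dots+k_j=0$, and $\rho_i=\rho(k_i)$, $\omega_i=\omega(k_i)$, and so on. Young's inequality $\int_*\prod f_i(k_i)\le\|f_1\|_2\|f_2\|_2\prod_{i\ge3}\|f_i\|_1$ is used without comment. Note that $a$ and $\omega$ increase with $r$, and
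\begin{equation}\label{om}
\omega\sim ra^{1/2},\qquad\sqrt\eps\,\omega\lesssim a^{3/2},\qquad\jb k\lesssim\Lambda\lesssim1+\eps^{-1/2}\omega.
\end{equation}

\section{Preliminaries}

In this section $\gamma\ne0$. Let $U(\tau)=e^{-i\tau\phi(D)}$. Let $\cB^\beta$ be the space of Bourgain \cite{Bo} with norm $\|\jb{\lambda+\phi(k)}^\beta\tilde q(\lambda,k)\|_{L^2}$, where $\tilde q$ is the space-time Fourier transform. We quote two results: (i) is from \cite{Sa}, and (ii) is \cite[Theorem 4.1 and the remark following it]{Ha} at $L^2$ regularity.

\begin{lem}\label{cited}
{\rm(i)} $\|U(\tau)q_0\|_{L^4(\R^3)}\lesssim|q_0|_2$. Hence $\cB^\beta\subset L^4(\R^3)$ for $\beta>\frac12$.

{\rm(ii)} Let $\gamma<0$. There are $\beta>\frac12$ and a translation invariant Banach space $\cB$, with $\cB^1\subset\cB\subset\cB^\beta$, such that for $0<\tau_0\le1$
\begin{multline*}
\Big\|\chi(\tau)U(\tau)q_0+\chi(\tau/\tau_0)\int_0^\tau U(\tau-\tau')\big(\p_x(q_1q_2)+F\big)d\tau'\Big\|_\cB\\
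\lesssim|q_0|_2+\tau_0^{1/32}\big(\|q_1\|_\cB\|q_2\|_\cB+\|F\|_{L^2(\R^3)}\big).
\end{multline*}
\end{lem}

For $k_1+k_2+k_3=0$, set $s_i=\eta_i/\xi_i$ and $\sigma=(\xi_1\eta_2-\xi_2\eta_1)/(\xi_1\xi_2\xi_3)$. Then
\begin{gather}
s_2-s_1=\sigma\xi_3,\qquad s_3-s_2=\sigma\xi_1,\qquad s_1-s_3=\sigma\xi_2,\label{slopes}\\
\Omega_0:=\phi(k_1)+\phi(k_2)+\phi(k_3)=\tfrac12\xi_1\xi_2\xi_3(6\gamma-\sigma^2).\label{res}
\end{gather}

\begin{lem}\label{LW}
Let $L\ge2$, $\sigma_*\ge0$ and $f_i\ge0$. Then
\[\int_*\one_{|\xi_1\xi_2\xi_3|\le L,\,|\sigma|\ge\sigma_*}\frac{|\xi_1\xi_2\xi_3|^{1/2}}{\jb{\Omega_0}}\prod_{i=1}^3f_i(k_i)\lesssim\jb{\sigma_*}^{-3/2}\log L\prod_{i=1}^3\|f_i\|_2.\]
\end{lem}

\begin{proof}
We have $dk_1dk_2=|\xi_1\xi_2\xi_3|\,d\xi_1d\xi_2ds_1d\sigma$. Fix $\sigma$ and regard $F_i=|\xi_i|^{1/2}f_i$ as a function of $s_i^\pm=s_i\pm\sigma\xi_i$. Its $L^2$ norm is $|2\sigma|^{1/2}\|f_i\|_2$. By \eqref{slopes}, $s_1^-=s_2^+$, $s_2^-=s_3^+$ and $s_3^-=s_1^+$. Also $ds_1^+ds_2^+ds_3^+=4\sigma^2d\xi_1d\xi_2ds_1$. The Cauchy-Schwarz inequality therefore gives
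\[\int F_1F_2F_3\,d\xi_1d\xi_2ds_1\le|2\sigma|^{-1/2}\prod\|f_i\|_2.\]
Multiply by $\min(L,2|6\gamma-\sigma^2|^{-1})$, which bounds $|\xi_1\xi_2\xi_3|/\jb{\Omega_0}$, and integrate over $|\sigma|\ge\sigma_*$.
\end{proof}

\begin{lem}\label{KPbound}
Let $T\ge1$ and $T'\le T$. Let $q,e\in C([0,T'];L^2)$ be real, with Fourier supports in a fixed bounded set, and suppose that
\begin{equation}\label{forced}
\p_\tau q+i\phi(D)q+c_0\p_x(q^2)=\p_xe.
\end{equation}
If $|q(0)|_{H^4}+\sup_\tau(|q|_2+|e|_{H^3})\lesssim1$, then $\sup_\tau\|\rho^2\jb\xi^{-1}\hat q\|_2\lesssim T^5$, with a constant independent of the supports.
\end{lem}

\begin{proof}
\step{Step 1.} We show that $|q_x|_2\lesssim T^5$ if $\gamma<0$.

Take any time as the origin and put $Q=1+|q_x(0)|_2$. Apply Lemma \ref{cited}(ii) to \eqref{forced} and to its $x$-derivative. For some $\tau_0\sim1$, the Duhamel map is a contraction in $\cB$ on the set $\{\|q\|_\cB\le C,\ \|q_x\|_\cB\le CQ\}$. The given solution is locally in $\cB^1$. It therefore agrees with the fixed point on $[0,\tau_0]$, by the same estimate on short subintervals. We use the fixed point as an extension of $q$.

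With $\lambda_0=\lambda_1+\lambda_2+\lambda_3$, for $\tau\le\tau_0$,
\[\Big|\int_0^\tau\!\!\int q_x^3\Big|\lesssim\int_{\R^3}\int_*\frac{|\xi_1\xi_2\xi_3|}{\jb{\lambda_0}}\prod|\tilde q(\lambda_i,k_i)|.\]
Since $\gamma<0$, \eqref{res} gives
\[\frac{|\xi_1\xi_2\xi_3|^{2/5}}{\jb{\lambda_0}}\lesssim\jb{\lambda_0}^{-3/5}+\jb{\lambda_0}^{-1}\sum_i\jb{\lambda_i+\phi(k_i)}^{2/5}.\]
We return to physical space and use H\"older's inequality. The first term is estimated in $L^2_\tau\times L^\infty_\tau L^2\times L^4\times L^4$. The others are estimated in $L^{10}_\tau\times L^{5/2}_\tau L^2\times L^4\times L^4$, using $\cB^{1/10}\subset L^{5/2}_\tau L^2$. The resulting bound is $\||D_x|^{3/5}q\|_{\cB^\beta}^3\lesssim Q^{9/5}$.

Now $\frac d{d\tau}|q_x|_2^2=-2c_0\int q_x^3+2\int q_xe_{xx}$. So $|q_x|_2^2$ increases by at most $CQ^{9/5}$ on $[0,\tau_0]$. Iterating gives $|q_x|_2^2\lesssim T^{10}$.

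\step{Step 2.} The energy of $q$ need not be bounded, so we first subtract a free wave. Let $0<\xi_0\le1$ and
\[\ell=U(\tau)\one_{|\xi|\le\xi_0}q(0),\qquad h=q-\ell,\qquad Y=\p_x^{-1}h_y,\]
and put $X^2=1+|h_x|_2^2+|Y|_2^2$. Then $|\ell|_{H^4}+|h|_2\lesssim1$, $|\ell_x|_\infty\lesssim\xi_0$ and $X(0)\lesssim\xi_0^{-1}$. Moreover
\[\p_\tau h+i\phi(D)h+c_0\p_x(h^2)=-\p_xF,\qquad F=2c_0h\ell+c_0\ell^2-e.\]
By Duhamel's formula $Y\in C([0,T'];L^2)$. The energy $\mathcal E=\frac\gamma2|h_x|_2^2+\frac14|Y|_2^2+\frac{c_0}3\int h^3$ satisfies
\[\mathcal E'=-\gamma\int h_xF_{xx}-\frac12\int YF_y-c_0\int h^2F_x.\]
Integrating by parts, with $h_y=Y_x$, we find
\begin{gather*}
\int h_x(h\ell)_{xx}=\int\big(\tfrac32\ell_xh_x^2+\ell_{xx}hh_x\big),\qquad\int h^2(h\ell)_x=\tfrac23\int\ell_xh^3,\\
\int Y(h\ell)_y=\int\big(\ell_yhY-\tfrac12\ell_xY^2\big).
\end{gather*}
Since $\rho\le|\xi|+|\eta/\xi|$, Bernstein's inequality gives $|h|_3\lesssim\sum_{R\text{ dyadic}}R^{1/2}\min(1,X/R)\lesssim X^{1/2}$. Hence $|\mathcal E'|\lesssim\xi_0X^2+X$. Using Step 1 when $\gamma<0$, we get for $X_*=\sup X$
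\[X_*^2\lesssim\xi_0^{-2}+T\xi_0X_*^2+TX_*+X_*^{3/2}+T^{10}.\]
The choice $\xi_0=c/T$ with $c$ small gives $X_*\lesssim T^5$. We conclude because $\rho^2/\jb\xi\le|\xi|+|\eta|/\jb\xi$.
\end{proof}

\section{The Dirichlet-Neumann operator and the Hamiltonian}

Sections 3 and 4 apply to both regimes. System \eqref{ww} reads $\p_t\zeta=\delta H/\delta\psi$, $\p_t\psi=-\delta H/\delta\zeta$ (see \cite{Za,La}), where
\[H=\frac1{2\mu}(\psi,G\psi)+\frac12|\zeta|_2^2+\frac\alpha{\eps^2}\int\Big(\sqrt{1+\eps^2\mu|\nh\zeta|^2}-1\Big)+\frac12|ab|_2^2.\]
The last term is a convenient constant. We introduce the real unknown $v=(v_+,v_-,v_0)$ and the notation
\[v_\pm=\frac{a\zeta\pm i\sgn(\xi)p\psi}{\sqrt2},\qquad v_0=ab,\qquad f=|\hat v|,\qquad\varpi=\sgn(\xi)\omega.\]
Components are indexed by $\iota\in\{1,-1,0\}$. Then \eqref{ww} becomes
\begin{equation}\label{ham}
\p_tv=J\nabla H(v),\qquad(Jv)_\iota=-i\iota\varpi(D)v_\iota,
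\end{equation}
and \eqref{data} says that $\|\Lambda^nf(0)\|_2\lesssim1$.

\begin{prop}\label{symbols}
If $\eps\|f\|_1$ is small enough, then
\[H=\frac12|v|_2^2+\sum_{j\ge3}\eps^{j-2}H_j,\qquad H_j=\sum_{\iota_1,\dots,\iota_j}\int_*\fh_j^\iota(k_1,\dots,k_j)\prod_i\hat v_{\iota_i}(k_i),\]
with symmetric symbols satisfying $|\fh_j^\iota|\le C^j$. Moreover
\begin{gather}
H_3=\frac12\int\zeta\big(|\nh\psi|^2-\mu(p^2\psi)^2\big)-\frac12\int b\,|\nh\operatorname{sech}(\sqrt\mu r)\psi|^2,\label{H3}\\
|\fh_3^\iota|\lesssim\big(\min_ia_i/\max_ia_i\big)^{1/2}.\label{smooth}
\end{gather}
\end{prop}

\begin{proof}
For the capillary term, expand the square root and use $\sqrt\mu r\lesssim a$.

For the kinetic term, put $\nabla^\mu=(\sqrt\mu\nh,\p_z)$. We map the strip $\mathcal S=\R^2\times(-1,0)$ onto the fluid by $z\mapsto z+d$, where $d=\eps((1+z)\zeta-zb)$. In these coordinates, with $E=\mu^{-1/2}\nabla^\mu\Phi$,
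\[\mu^{-1}(\psi,G\psi)=((I+Q)E,E)_{L^2(\mathcal S)}.\]
Here $Q$ is a fixed rational matrix function of $\nabla^\mu d$ that vanishes at $0$; see \cite[Section 3]{MZZ}. Let $E_0$ be the value of $E$ for the flat strip. Then
\[\sup_z|\widehat{\nabla^\mu d}(k,z)|\lesssim\eps f(k),\qquad\|\hat E_0(k,\cdot)\|_{L^2(-1,0)}=|p\hat\psi(k)|\le f(k).\]

Let $\Pi$ be the orthogonal projection of $L^2(\mathcal S)^3$ onto the fields $\nabla^\mu\varphi$ with $\varphi|_{z=0}=0$. It commutes with horizontal translations. Hence it is a Fourier multiplier whose values are operators of norm at most one on $L^2(-1,0)^3$. The elliptic problems say that $\Pi E_0=0$, $\Pi(I+Q)E=0$ and $\Pi(E-E_0)=E-E_0$. Thus $E=E_0-\Pi QE$, and
\[\mu^{-1}(\psi,G\psi)=|p\psi|_2^2+\sum_{l\ge0}(Q(-\Pi Q)^lE_0,E_0).\]
Expanding $Q$ in powers of $\nabla^\mu d$ gives $|\fh_j^\iota|\le C^j$. Formula \eqref{H3} is the first variation of the Dirichlet integral with respect to the two boundaries.

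It remains to prove \eqref{smooth}. Put $t_i=\tanh(\sqrt\mu r_i)$, and let $\vartheta$ be the angle between the vectors $(\xi_i,\sqrt\eps\eta_i)$, $i=2,3$. Since $r/p\sim a^{1/2}$, the symbol of the first term of \eqref{H3} is bounded by
\[Ca_1^{-1}(a_2a_3)^{1/2}|\cos\vartheta+t_2t_3|.\]
The two largest $a_i$ are comparable, so this suffices if $a_1\gtrsim\max a_i$. Otherwise $a_1\ll a_2\sim a_3$, and we use $1+\cos\vartheta\le r_1^2/(2r_2r_3)\lesssim a_1^2/a_2^2$ and $1-t_2t_3\lesssim a_2^{-2}$. The symbol of the second term decays exponentially in $a_2$ and $a_3$.
\end{proof}

\section{Energy estimates}

To justify the computations we truncate \eqref{ham}. We apply $\one_{\Lambda\le L}$ to the right side and to $v(0)$, where $L$ is large depending on $\eps$. The result is an ordinary differential equation in $L^2$ of the same form, with each $\fh_j^\iota$ multiplied by $\prod\one_{\Lambda(k_i)\le L}$. Our estimates are uniform in $L$.

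\begin{prop}\label{energy}
As long as $\eps\|f\|_1$ is small enough, there are functionals $E_t,E_y$ of the solution such that
\begin{gather*}
\big|E_t-\tfrac12|J^nv|_2^2\big|\lesssim\eps\|f\|_1\|\omega^nf\|_2^2,\qquad\big|E_y-\tfrac12|\p_y^nv|_2^2\big|\lesssim\eps\|f\|_1\|\Lambda^nf\|_2^2,\\
\Big|\frac{dE_t}{dt}\Big|\lesssim\eps\|\Lambda^2f\|_1\|\omega^nf\|_2\big(\|a^{-1/2}\omega^nf\|_2+\eps\|f\|_1\|\omega^nf\|_2\big),\\
\Big|\frac{dE_y}{dt}\Big|\lesssim\eps\|\Lambda f\|_1\|\Lambda^nf\|_2^2.
\end{gather*}
\end{prop}

\begin{proof}
Let $(\p,\lambda)$ be $(\p_t,\omega)$ or $(\p_y,\Lambda)$. Put $V=\p^nv$ and $\mathcal R=\p^n[\nabla H(v)]-H''(v)V$, and define
\[E=\tfrac12(H''(v)V,V)+(\mathcal R,V).\]
Since $\p_tV=J(H''V+\mathcal R)$ and $J$ is skew-adjoint,
\[\frac{dE}{dt}=\tfrac12\big((\p_tH'')V,V\big)+(\p_t\mathcal R,V).\]
This is a sum of terms $\eps^{j-2}H_j(D_1v,\dots,D_jv)$ with $j\ge3$. The $D_i$ are monomials in $\p_t$ and $\p$, each of degree at most $n$, and of total degree $2n+1$. The number of terms is polynomial in $j$. The same holds for $E-\frac12|V|_2^2$, with total degree $2n$.

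We now eliminate the time derivatives by \eqref{ham}. By \eqref{om}, $\lambda(k_1+\dots+k_l)\lesssim l^{3/2}\max\lambda(k_i)$. Induction on $d=\deg D_i$ then shows that $D_iv$ is a series over $l\ge1$ of $l$-linear expressions in $v$, with symbols bounded by $C^l\eps^{l-1}(\max\lambda)^d$.

Order the frequencies so that $\lambda_1\ge\lambda_2\ge\cdots$. The $l$-linear part of $dE/dt$, $l\ge3$, then has symbol at most $C^l\eps^{l-2}\lambda_1^n\lambda_2^n\lambda_3$. That of $E$ has symbol at most $C^l\eps^{l-2}\lambda_1^n\lambda_2^n$. The cubic part of $dE_t/dt$ also carries the factor $\fh_3^\iota$, which is $O(a_3^{1/2}a_1^{-1/2})$ by \eqref{smooth}. Young's inequality and $a^{1/2}\omega\lesssim\Lambda^2$ finish the proof.
\end{proof}

\begin{lem}\label{limit}
Fix $\eps$ and a bounded time interval. Suppose that on this interval the truncated solutions have $\eps\|f\|_1$ small and $\|\Lambda^nf\|_2$ bounded, uniformly in $L$. Then they converge in $C_tX^{n-1}$ to a solution of \eqref{ww}, which is unique in $L^\infty_tX^n\cap C_tX^{n-1}$.
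\end{lem}

\begin{proof}
The difference $V=v-v'$ of two truncated solutions satisfies $\p_tV=J\mathcal HV+e$. Here $\mathcal H=\int_0^1H''(v'+sV)ds$, and $|e|_2\to0$ as $L,L'\to\infty$. By Proposition \ref{symbols}, $\mathcal H$ is close to the identity on $L^2$ and $\p_t\mathcal H$ is bounded. Since
\[\frac d{dt}(\mathcal HV,V)=((\p_t\mathcal H)V,V)+2(\mathcal HV,e),\]
Gronwall's lemma and interpolation give convergence. The same identity with $e=0$ and a continuity argument give uniqueness.
\end{proof}

\section{Reduction to the KP equations}

In Sections 5--7 we take $\mu=\eps$ and use the slow time $\tau=\eps t$. Let $m\ge100$ be an absolute integer, fixed below, and let $n\ge n_0:=200m$. For a dyadic number $K$ put
\[\nu=K^{-m},\qquad\kappa=\nu^{20},\qquad\cG=\{|\xi|>\nu,\ \rho\le1/\nu\}.\]
In Sections 5 and 6 we assume that
\begin{equation}\label{range}
K\ge K_0(\alpha,n,M_0),\qquad\eps\le\kappa,\qquad1\le T\le K^{1/2000},
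\end{equation}
where $K_0$ is large. We also assume that $v$ is a solution on $0\le\tau\le T'$, with $T'\le T$, such that
\begin{equation}\label{H1}
\sup_\tau\|\Lambda^4f\one_{\rho>K}\|_2\le\kappa.
\end{equation}

\noindent{\bf Notation 5.1.} We write $A\preceq A'$ if $A\lesssim K^CA'$ with an absolute exponent $C$, independent of $m$ and $n$. Only finitely many such exponents occur. We fix $m$ so large that $A\preceq\nu^{1/2}A'$ always implies $A\le\nu^{1/4}A'$.

\smallskip
By \eqref{H1}, $\|f\|_1\lesssim K^{3/2}\|f\|_2+\kappa$. Conservation of $H$ and continuity in time therefore give
\begin{equation}\label{basic}
\|f\|_2\lesssim1,\qquad\|f\|_1\lesssim K^{3/2},\qquad\|\Lambda^2f\|_1\preceq1,\qquad\|f\one_{\rho>K}\|_1\lesssim\kappa.
\end{equation}
With $\cN=\sum_{j\ge3}\eps^{j-3}\nabla H_j$, the equation reads
\begin{equation}\label{eq}
\p_\tau\hat v_\iota+i\iota\eps^{-1}\varpi\hat v_\iota=-i\iota\varpi\hat\cN_\iota,\qquad|\hat\cN|\le g:=f+\sum_{l\ge2}C^l\eps^{l-2}f^{*l}.
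\end{equation}
Here $f^{*l}$ is the $l$-fold convolution, and $\|g\|_2\lesssim1+\|f\|_1$. Note also that $\omega\lesssim K$ where $\rho\le K$.

For frequencies with $|\xi|>\nu$ and $\rho\le2/\nu$, Taylor expansion and \eqref{H3} give
\begin{equation}\label{taylor}
\eps^{-1}(\varpi-\xi)=\phi+O(\nu^3),\qquad\varpi=\xi+O(\nu^3),\qquad\fh_3^\iota=\fh^\iota+O(\nu^3).
\end{equation}
Indeed, all three errors are $O(\eps\nu^{-11})$. The constants $\fh^\iota$ are the symbols of
\[\frac14\int\Big(\frac{v_++v_-}{\sqrt2}-v_0\Big)(v_+-v_-)^2,\]
in which $v_\pm^3$ has the coefficient $c_0/3$.

\subsection{Nonresonant interactions}

Let $u_i(\tau,k)$, $i=1,2,3$, satisfy
\[|u_i|\le f_i\le g_i,\qquad|\p_\tau u_i+i\iota_i\eps^{-1}\varpi u_i|\le\omega g_i.\]
Examples are free waves, and restrictions of $\hat v_{\iota_i}$ to fixed sets of frequencies. For a time-independent multiplier $M$ and $\tau\le T'$, put
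\[I[M]=\int_0^\tau\!\!\int_*M\,u_1u_2u_3,\qquad\Omega=\eps^{-1}\sum_i\iota_i\varpi(k_i).\]
Integration by parts in time gives
\begin{equation}\label{NF}
|I[M]|\lesssim T\sup_\tau\int_*\frac{|M|(1+\max\omega_i)}{|\Omega|}(g_1f_2f_3+f_1g_2f_3+f_1f_2g_3).
\end{equation}
We call an interaction \emph{of KP type} if $\iota_1=\iota_2=\iota_3\ne0$ and $k_1,k_2,k_3\in\cG$.

\begin{lem}\label{nonKP}
Let $\iota\ne(0,0,0)$ and $|M|\le1$. Suppose that $M$ is supported in $\{\rho_1\le K,\ \omega_2,\omega_3\le K^2\}$ and vanishes on interactions of KP type. Then $|I[M]|\preceq\nu^{1/2}\prod_i\sup_\tau\|g_i\|_2$.
\end{lem}

\begin{proof}
We first remove the sets $\{|\xi_i|\le\nu\}$. If $\iota_l=0$ and $\{i,j,l\}=\{1,2,3\}$, we also remove $\{|r_i^2-r_j^2|\le\nu^2\}$. For each of these sets we can fix one of $k_2,k_3$ so that, for each $\eta_1$, the variable $\xi_1$ is confined to a set of measure $O(\nu)$. The sections then have area $O(\nu K^2)$. By the Cauchy-Schwarz inequality, these sets contribute $\preceq\nu^{1/2}\prod\sup\|f_i\|_2$.

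By \eqref{NF} it now suffices to show that $|\Omega|^{-1}\preceq\nu$ on the rest. In the present range $\omega=r+O(\eps K^6)$ and $d\omega/dr\sim1$. There are three cases.

If some $\iota_l=0$, then $\eps|\Omega|\ge\min(\omega_i,\omega_j,|\omega_i-\omega_j|)\gtrsim\nu^2K^{-2}$.

If no $\iota_l$ vanishes and all $k_i\in\cG$, then the signs $\iota_i$ are not all equal. By \eqref{taylor}, $\eps|\Omega|=2|\xi_l|+O(\nu^3)\ge\nu$ for some $l$.

If no $\iota_l$ vanishes and, say, $k_2\notin\cG$, then $|\eta_2|>\nu^{-2}$. So $|\xi_1\eta_2-\xi_2\eta_1|\gtrsim\nu^{-1}$, and the triangle with sides $r_1,r_2,r_3$ has area $\gtrsim\sqrt\eps/\nu$. Heron's formula gives $|r_1\pm r_2\pm r_3|\gtrsim\eps\nu^{-2}K^{-6}$. Hence $|\Omega|\gtrsim\nu^{-2}K^{-6}$.
\end{proof}

\subsection{The approximate KP solution}

The reflection $x\mapsto-x$ exchanges the roles of $v_+$ and $v_-$, so we only treat $v_+$. Set
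\begin{gather*}
u(\tau,x,y)=(\one_{|\xi|>\nu,\,\rho\le K}v_+)(\tau,x+\tau/\eps,y),\\
q(\tau)=U(\tau)u(0)-c_0\int_0^\tau U(\tau-\tau')\p_x(u^2)\,d\tau'.
\end{gather*}

\begin{prop}\label{reduction}
For any $\alpha>0$, the function $q$ solves \eqref{forced} with $e=c_0(q^2-u^2)$, and $|q-u|_{H^5}+|e|_{H^5}\le\nu^{1/4}$.
\end{prop}

\begin{proof}
All these functions have frequencies in $\{\rho\le4K\}$. It is therefore enough to show that $|q-u|_2\preceq\nu^{1/2}$.

Write Duhamel's formula for $Pv_+$, where $P=\one_{|\xi|>\nu,\,\rho\le2K}$. In the moving frame, $Pv_+$ differs from $u$ by $O(\kappa)$. The terms of $\cN_+$ of degree at least three contribute $\preceq\kappa$, and so do the quadratic terms with an input in $\{\rho>K\}$.

Pair the remaining Duhamel integral with a unit vector of $L^2$. This produces integrals $I[M]$ in which $u_3$ is a free wave and $\iota_3=1$. By Lemma \ref{nonKP}, the interactions not of KP type contribute $\preceq\nu^{1/2}$.

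In the interactions of KP type both inputs are $u$. By \eqref{taylor} we may replace the propagator by $U$ and the nonlinearity by $-c_0P\p_x(u^2)$, at a cost $\preceq\nu^3$. Finally $|(1-P)\p_x(u^2)|_2\preceq\nu$.
\end{proof}

\begin{col}\label{B}
If $\alpha\ne\frac13$, then with $B=T^5$,
\[\|\rho^2\jb\xi^{-1}f\|_2+\|\rho f\|_2\lesssim B,\qquad\|f\|_1\lesssim BK^{1/2}.\]
\end{col}

\begin{proof}
We bound the first norm. The component $v_0$ is constant in time, and the region $\rho>K$ is covered by \eqref{H1}. On $\{|\xi|\le\nu,\ \rho\le K\}$ we have $\omega\lesssim\nu$, so by \eqref{eq} $f$ changes there by $\preceq\nu$ in $L^2$. On the remaining region we use Proposition \ref{reduction} and Lemma \ref{KPbound}.

The other bounds follow from $\jb\xi\le\jb\rho$ and from the fact that $\{\rho\le R\}$ has area $4R^3$.
\end{proof}

\section{The flux towards high frequencies}

In this section $\alpha\ne\frac13$. Our goal is the following proposition.

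\begin{prop}\label{flux}
Assume \eqref{range}, \eqref{H1} and
\begin{equation}\label{H2}
\sup_\tau\|f\one_{\omega>\kappa^{-2/3}}\|_2\le\kappa^6.
\end{equation}
Then $\sup_\tau\|f\one_{\rho>K/2}\|_2\le4\kappa^6$.
\end{prop}

\subsection{Tails of the nonlinearity}

Let $w=\min(1,K/\omega)^{1/2}$. For $R=0$ and for dyadic $R\in[1,K]$, put
\[A(R)=\sup_\tau\big(\|wf\one_{\rho>R}\|_2+\kappa^{1/3}\|f\one_{\rho>R}\|_2\big)+\kappa^7.\]
Corollary \ref{B} gives $A(R)\lesssim B/\jb R$. Since $w\ge\kappa^{1/3}$ where $\omega\le\kappa^{-2/3}$, \eqref{H2} gives
\begin{equation}\label{Aw}
A(R)\le2\sup_\tau\|wf\one_{\rho>R}\|_2+2\kappa^{19/3}.
\end{equation}
For dyadic $R\le K$, let $V_R$ be the part of $v$ with $|\xi|>\nu$ and $R/2<\rho\le R$; for $R=1$ take $\rho\le1$. Put
\[S(\tau)=1+\sum_{R\le K}|V_R(\tau)|_\infty,\qquad\Sigma=1+\int_0^{T'}S\,d\tau.\]
Let $g'$ be the sum of the terms with $l\ge3$ in \eqref{eq}.

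\begin{lem}\label{tails}
For any fixed $C_1$,
\begin{gather}
\|g'\one_{\rho>10R}\|_2\preceq\kappa^{2/3}A(R),\label{ta}\\
\|(w+\kappa^{1/3})g\one_{\rho>10R}\|_2\lesssim(1+\|f\|_1)A(R),\label{tb}\\
\|\hat\cN(\tau)\one_{\cG\cap\{\omega\le C_1K,\ \rho>10R\}}\|_2\lesssim S(\tau)A(R).\label{tc}
\end{gather}
Moreover $\Sigma\lesssim T(B\log K)^{4/3}$.
\end{lem}

\begin{proof}
By \eqref{basic}, the terms of $g'$ with $l>10$ have total norm $\lesssim\kappa^9K^{15}\le\kappa^8$. For $l\le10$, an output with $\rho>10R$ requires an input with $\rho>R$. We place that input in $L^2$, where its norm is at most $\kappa^{-1/3}A(R)$. This proves \eqref{ta}, and also \eqref{tb} with the weight $\kappa^{1/3}$.

The quadratic terms with both inputs in $\{\rho>K\}$ have norm $\lesssim\kappa^{2/3}A(R)$. In the other quadratic terms, the input with the smaller $\rho$, say $k'$, has $\rho(k')\le K$. The other input has $\rho>R$, and $w(k)\lesssim w(k-k')$. This proves \eqref{tb}.

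For \eqref{tc} only these last terms remain. Both inputs now have $\omega\lesssim K$ and $\rho\le2/\nu$. We discard the inputs with $|\xi|\le\nu$, as in Lemma \ref{nonKP}, and we replace $\fh_3^\iota$ by $\fh^\iota$. The error is $\preceq\nu^{1/2}A(R)$. What is left is a bounded number of pointwise products. In each, one factor is a partial sum of the $V_{R'}$, which is bounded by $S$. The other has frequencies in $\{\rho>R,\ \omega\lesssim K\}$, so its $L^2$ norm is $\lesssim A(R)$. This proves \eqref{tc}.

By \eqref{tc} and \eqref{taylor}, the $\pm$ components of $V_R$ solve linear KP equations in their moving frames, with a source of $L^2$ norm $\lesssim RS(\tau)\cdot B/R$. Split $[0,T']$ into $O(R\Sigma)$ intervals on which $R\int S\le1$. On each of them, Lemma \ref{cited}(i) bounds the space-time $L^4$ norm by $CB/R$. Bernstein's inequality $|V_R|_\infty\lesssim R^{3/4}|V_R|_4$ then bounds the $L^1_\tau L^\infty$ norm on $[0,T']$ by
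\[CT^{3/4}R^{3/4}(R\Sigma)^{1/4}B/R=CT^{3/4}\Sigma^{1/4}B.\]
The component $v_0$ contributes $O(1)$ to $S$. Hence $\Sigma\lesssim T+T^{3/4}\Sigma^{1/4}B\log K$.
\end{proof}

\subsection{The weight}

Let $\Gamma\ge32$ be a large dyadic constant depending on $\alpha$. Put $j_0=140000m$ and $K_j=\Gamma^{3(j-j_0)}K/2$ for $0\le j\le j_0$. All the $K_j$ are comparable to $K$. For fixed $j<j_0$, define
\begin{gather*}
F=1-\chi\Big(\frac\xi{\Gamma^2K_j}\Big)\chi\Big(\frac\eta{(\Gamma K_j)^2}\Big),\\
\Psi=\sgn(\xi)\min(\omega,K_j)F,\qquad\Psi_0=\sgn(\xi)\min(|\xi|,K_j)F.
\end{gather*}
Then $F=0$ for $\rho\le\Gamma K_j$, and $F=1$ for $\rho\ge K_{j+1}$. The function $\Psi_0$ is odd and Lipschitz, with
\begin{equation}\label{Lip}
|\Psi_0|\le|\xi|,\qquad|\p_\xi\Psi_0|\lesssim1,\qquad|\p_\eta\Psi_0|\lesssim K^{-1}.
\end{equation}

Let $\sigma_0=\sqrt{6|\gamma|}$ and $\mathcal P=\{\sigma_0\xi^2/4\le|\eta|\le4\sigma_0\xi^2\}$. This set contains the high frequencies that resonate with low ones. For $\Gamma$ large, a point of $\mathcal P$ with $|\xi|\le K_j$ has $|\eta|\le(\Gamma K_j)^2$, and one with $|\xi|\ge\Gamma^2K_j$ has $|\eta|\ge2(\Gamma K_j)^2$. Therefore
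\begin{equation}\label{flat}
\Psi_0=\sgn(\xi)K_j\big(1-\chi(\eta/(\Gamma K_j)^2)\big)\qquad\text{on }\mathcal P.
\end{equation}

\begin{lem}\label{onestep}
$\sup_\tau\|wf\one_{\rho>K_{j+1}}\|_2^2\lesssim K^{-1/500}A(K_j)^2$.
\end{lem}

\begin{proof}
Write $A=A(K_j)$ and $\mathcal A=\frac12\int(\Psi/\varpi)f^2\,dk$. The functional $\mathcal A$ controls the norm to be estimated, and $\mathcal A(0)\lesssim K^{-2n}\le\kappa A^2$. By \eqref{eq},
\[\frac{d\mathcal A}{d\tau}=\sum_\iota\big(i\iota\Psi(D)v_\iota,\cN_\iota\big).\]
By \eqref{ta}, the terms of $\cN$ of degree at least three contribute $\preceq\kappa^{1/3}A^2$. The quadratic terms contribute $i\sum_\iota I[\fh_3^\iota M]$, with $u_i=\hat v_{\iota_i}$ and
\[M=\iota_1\Psi(k_1)+\iota_2\Psi(k_2)+\iota_3\Psi(k_3)=O(K).\]
By symmetry we may assume $\rho_1\le\rho_2,\rho_3$. On the support of $M$ we then have $\rho_2,\rho_3>10K_j$. We split the frequency domain into regions, and write $I$ for the contribution of the region under discussion.

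\step{Step 1.} Reduction to interactions of KP type.

If $\rho_1>K_j$ and $\max\rho_i>K$, we place the factor with the largest $\rho$ in $L^1$. By \eqref{basic}, $|I|\preceq\kappa\cdot\kappa^{-2/3}A^2$.

Next let $\rho_1\le K_j$ and $\max\omega_i>C_1K$, with $C_1$ large. Then $\omega_2\sim\omega_3\gg K$ and $M=K_j(\iota_2\sgn\xi_2+\iota_3\sgn\xi_3)$. Where $M\ne0$, the terms $\iota_2\varpi(k_2)$ and $\iota_3\varpi(k_3)$ do not cancel, so $\eps|\Omega|\gtrsim\max\omega_i$. By \eqref{NF} and \eqref{tb}, $|I|\preceq\eps\kappa^{-2/3}A^2$.

In the remaining region $\rho_1\le K$ and all $\omega_i\le C_1K$, so that $w\sim1$. By Lemma \ref{nonKP} and \eqref{tb}, the interactions not of KP type contribute $\preceq\nu^{1/2}A^2$.

By reflection, we are left with $\iota=(1,1,1)$ and $k_i\in\cG$. By \eqref{taylor}, $\Omega=\Omega_0+O(\nu^3)$, and we may replace $\Psi$ by $\Psi_0$ in $M$ at a cost $\preceq\nu^3A^2$. Then \eqref{Lip} gives
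\begin{equation}\label{M}
|M|\lesssim|\xi_1|+|\eta_1|/K\lesssim\rho_1,\qquad|M|\lesssim\max|\xi_i|.
\end{equation}

\step{Step 2.} The region $|\xi_1|\le K^{-1/100}$.

Here $\|\jb\eta f_1\|_2\lesssim B$ by Corollary \ref{B}, and $|\eta_1|\le K^2$. The Cauchy-Schwarz inequality gives $\|(1+|\eta|/K)f_1\|_1\lesssim BK^{-1/200}$. Hence $|I|\lesssim TBK^{-1/200}A^2$.

\step{Step 3.} The region $|\xi_1|>K^{-1/100}$, $\rho_1\le K^{1/10}$.

Here $|s_1|\le K^{0.21}$, $\|f_1\|_1\lesssim K^{0.15}$ and $\|g_1\|_1\lesssim K^{0.15}BK^{1/2}$. For $i=2,3$ we have $|\xi_i|+|s_i|\ge\rho_i\gtrsim K$. By \eqref{slopes} this implies
\begin{equation}\label{large}
|\xi_2|\jb\sigma\gtrsim K,\qquad|\xi_3|\jb\sigma\gtrsim K.
\end{equation}

Suppose first that $\sigma_0/2\le|\sigma|\le2\sigma_0$. Then $|\xi_2|,|\xi_3|\gtrsim K$ and $\xi_2\xi_3<0$. Also $|s_i|=|\sigma\xi_i|+O(K^{0.21})$ for $i=2,3$, so $k_2,k_3\in\mathcal P$. Since $\Psi_0(k_1)=0$, \eqref{flat} gives $|M|\lesssim|\eta_1|/K\le K^{-0.8}$. Thus $|I|\lesssim TK^{-0.65}A^2$.

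For all other $\sigma$, \eqref{res} and \eqref{large} give $|\Omega|\gtrsim|\xi_1\xi_2\xi_3|\jb\sigma^2\gtrsim K^{1.99}$. By \eqref{NF}, \eqref{tb} and \eqref{M},
\[|I|\lesssim T\,\frac{K^{0.1}K}{K^{1.99}}\,K^{0.15}BK^{1/2}A^2=TBK^{-0.24}A^2.\]

\step{Step 4.} The region $|\xi_1|>K^{-1/100}$, $\rho_1>K^{1/10}$.

We decompose dyadically, with $|\xi_i|\sim N_i$ and $\rho_1\sim R$, and put $N=\max N_i$. There are $O(\log^4K)$ pieces. Split $[0,\tau]$ into $O(\jb N\Sigma)$ intervals $\mathcal J$ on which $\jb N\int_{\mathcal J}S\le1$. In particular $|\mathcal J|\le1$. Put
\[\varphi_i=e^{i\tau\varpi/\eps}u_i,\qquad\varphi_{i,\mathcal J}(k)=|\varphi_i(\inf\mathcal J,k)|+\int_{\mathcal J}|\p_\tau\varphi_i|\,d\tau.\]
Integrating by parts when $|\Omega|\ge1$, we get
\[\Big|\int_{\mathcal J}u_1u_2u_3\,d\tau\Big|\lesssim\jb{\Omega_0}^{-1}\prod_i\varphi_{i,\mathcal J}(k_i).\]
By \eqref{tc}, $\|\varphi_{2,\mathcal J}\|_2+\|\varphi_{3,\mathcal J}\|_2\lesssim A$. By Corollary \ref{B} and \eqref{tc},
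\[\sum_{\mathcal J}\|\varphi_{1,\mathcal J}\|_2\lesssim\jb N\Sigma\,\frac{B\jb{N_1}}{R^2}+N_1\Sigma\,\frac BR.\]
If $|\sigma|\ge\sigma_*$ on the piece, Lemma \ref{LW} bounds its contribution by $C\Theta\Sigma BA^2\log K$, where
\[\Theta=\frac{\min(R,N)}{\jb{\sigma_*}^{3/2}(N_1N_2N_3)^{1/2}}\Big(\frac{\jb N\jb{N_1}}{R^2}+\frac{N_1}R\Big).\]

Suppose that $N_2\le cN_1$, with $c$ a small constant; the case $N_3\le cN_1$ is symmetric. Then $N_3\sim N\sim N_1\lesssim R$. Since $\rho_2\gtrsim K$, we have $|\eta_2|\gtrsim K^2$. So $|s_2|\gtrsim K^2/N_2$, while $|s_1|\lesssim K^2/N_1$. By \eqref{slopes} we can take $\sigma_*\sim K^2/(N_1N_2)$. This gives $\Theta\lesssim N_1^{3/2}N_2K^{-3}\lesssim K^{-1/2}$.

Otherwise $N_1\lesssim N_2\sim N_3\sim N$, and we take $\sigma_*=0$. Since $K^{-1/100}\lesssim N_1\lesssim R$ and $R\gtrsim K^{1/10}$,
\[\Theta\lesssim\frac{\jb{N_1}}{N_1^{1/2}R}\lesssim R^{-1/2}+\frac{K^{1/200}}R\lesssim K^{-1/20}.\]

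Collecting the four steps, and recalling that $B=T^5$ and $T\le K^{1/2000}$, we obtain
\[\sup_\tau\mathcal A\lesssim\big(\nu^{1/4}+T^6K^{-1/200}+T^{13}K^{-1/20}\log^7K\big)A^2\lesssim K^{-1/500}A^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
Lemma \ref{onestep} and \eqref{Aw} give
\[A(K_{j+1})\le CK^{-1/1000}A(K_j)+2\kappa^{19/3}.\]
The sequence starts from a value $O(1)$, and $K^{-j_0/1000}=\kappa^7$. Hence $A(K/2)\le4\kappa^{19/3}$ for $K$ large, which implies the claim.
\end{proof}

\section{Large time existence for the water-wave system}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{limit} it suffices to bound the truncated solutions.

\step{Step 1.} The lifespan.

Let $K=K_*$ be the largest dyadic number for which $\kappa\ge\eps$, so that $\kappa\sim\eps$. Let $T=T_*=K_*^{1/2000}$. With $\delta=1/(50000m)$ we have $T_*\ge\eps^{-\delta}$ for small $\eps$. At $\tau=0$ the left side of \eqref{H1} is $O(K^{4-n})$, hence at most $\kappa/2$. Let $T'\le T_*$ be maximal such that the solution exists and satisfies \eqref{H1} on $[0,T']$.

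Put $W=\sup_{[0,T']}\|\omega^nf\|_2$. By \eqref{om}, $a^{-1/2}\lesssim\eps^{1/30}$ where $\omega\ge\eps^{-3/5}$. Hence
\[\|a^{-1/2}\omega^nf\|_2\lesssim\eps^{1/30}W+\eps^{-3n/5}.\]
Proposition \ref{energy} and \eqref{basic} give $W^2\preceq1+\eps^{1/30}W^2+\eps^{-3n/5}W$. Since $\eps^{1/30}\le\nu^{1/2}$, it follows that $W\preceq\eps^{-3n/5}$. By \eqref{om} again,
\[\|\Lambda^4f\one_{\omega>\kappa^{-2/3}}\|_2\lesssim\eps^{-2}\eps^{2(n-4)/3}W\preceq\eps^{n/15-14/3}.\]
The left side is therefore at most $\eps^7$. In particular \eqref{H2} holds, and Proposition \ref{flux} applies. Since $\Lambda\lesssim\eps^{-7/6}$ where $\omega\le\kappa^{-2/3}$,
\[\|\Lambda^4f\one_{\rho>K}\|_2\le C\eps^{-14/3}\eps^6+\eps^7\le\kappa/2.\]
This improves \eqref{H1}. By \eqref{basic} the truncated solution can be continued, so $T'=T_*$.

\step{Step 2.} The bounds \eqref{bounds}.

Fix $1\le T\le T_*$ and work on $[0,T]$. Suppose that \eqref{range}, \eqref{H1} and \eqref{H2} hold for some $K$. Passing from $K$ to $K/2$ replaces $\kappa$ by $\kappa'=2^{20m}\kappa$. By Proposition \ref{flux},
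\[\|\Lambda^4f\one_{\rho>K/2}\|_2\le\kappa+CK^8\kappa^6\le\kappa',\qquad\|f\one_{\omega>\kappa'^{-2/3}}\|_2\le4\kappa^6\le\kappa'^6.\]
So \eqref{H1} and \eqref{H2} hold for $K/2$. Starting from $K_*$, we can descend until $K\lesssim T^{2000}$. Then
\begin{equation}\label{poly}
\|\Lambda^2f\|_1\lesssim\|\Lambda^4f\|_2\lesssim K^8\lesssim T^{C_*}\quad\text{on }[0,T],
\end{equation}
where we may take $C_*=24000$. For a large constant $C$, the quantity $C+E_t+E_y$ is comparable to $1+\|\Lambda^nf\|_2^2$. Proposition \ref{energy}, \eqref{poly} and Gronwall's lemma give the second bound in \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
(i) Take $K=K_*$, so that $\nu\sim\eps^{1/20}$, and $T=|\log\eps|^\delta$. By Proposition \ref{reduction} and \eqref{poly}, $|q|_{H^4}\lesssim T^{C_*}$. The free wave $\ell=U(\tau)\one_{|\xi|\le\nu}Z_+(0)$ is $O(1)$ in $H^4$ and $O(\nu^{1/2})$ in $W^{4,\infty}$. Hence $q+\ell$ satisfies both the equation and the initial condition for $Z_+$ up to errors $O(\nu^{1/4})$ in $H^3$.

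The operator $i\phi(D)$ is skew-adjoint and commutes with derivatives. The classical energy method therefore solves \eqref{KP} for as long as the $H^3$ norm stays bounded. It also shows that $d=|Z_+-q-\ell|_{H^3}$ satisfies $d'\lesssim(T^{C_*}+d)d+\nu^{1/4}$. Since $\delta(C_*+1)<1$, the solution $Z_+$ exists on $[0,T]$ and $d\le\nu^{1/5}$. The same argument applies to $Z_-$.

Finally $\zeta=a^{-1}(v_++v_-)/\sqrt2$. The frequencies with $|\xi|\le\nu$ or $\rho>K$ contribute $\preceq\nu^{1/2}$ in $L^\infty$, and $a=1+O(\nu^3)$ on the others. This proves (i).

(ii) Choose $\psi_0\in C_c^\infty(\{x+y^2/2<1\})$ with $\int_{x>0}\psi_0<0$, and put $\zeta_0=\p_x\psi_0$. Suppose that uniformly bounded solutions exist on $[0,T_0/\eps]$ along a sequence $\eps\to0$. They satisfy \eqref{H1} with $K=K_*$ for small $\eps$. The proof of Proposition \ref{reduction} uses neither $\gamma\ne0$ nor the truncation. So the argument for (i) produces $Z\in C([0,T_0];H^3)$ with
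\[Z_\tau+\tfrac12Y_y+c_0(Z^2)_x=0,\qquad Y_x=Z_y,\qquad Z(0)=\sqrt2\,\p_x\psi_0.\]
Here $Y\in C([0,T_0];H^2)$ by Duhamel's formula.

Let $\varphi=x+y^2/(2+2\tau)$, so that $\varphi_\tau=-\varphi_y^2/2$. Let $\beta=\beta(\varphi)$ be smooth, bounded and nondecreasing, and zero exactly for $\varphi\le1$. Then
\[(\beta Z^2)_\tau+(\beta ZY)_y-\tfrac12(\beta Y^2)_x=-\tfrac12\beta'(Y-\varphi_yZ)^2-4c_0\beta Z^2Z_x\le C\beta Z^2.\]
By Gronwall's lemma, $Z=0$ where $\varphi>1$. There $Y=0$ as well, because $Y_x=0$ and $Y\in L^2$.

The set $\{x>0,\ \varphi\le1\}$ has area $O(\sqrt{1+\tau})$. Therefore $P(\tau)=\int_{x>0}xZ$ satisfies
\[P(0)>0,\qquad P'=c_0\int_{x>0}Z^2\ge c(1+\tau)^{-1/2}P^2,\]
with an absolute constant $c>0$. This is impossible on $[0,T_0]$ if $T_0$ is large in terms of $P(0)$.
\end{proof}

\section{The degenerate case}

\begin{proof}[Proof of Theorem \ref{degen}]
Sections 3 and 4 already cover this regime. For $\mu r^2\le1$ we now have
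\[\omega=r+\eps\big(\tfrac\theta2r^3+\tfrac1{90}r^5\big)+O(\eps^{3/2}\jb r^7).\]
Accordingly we redefine
\[\phi=\tfrac\theta2\xi^3+\tfrac1{90}\xi^5+\frac{\eta^2}{2\xi},\qquad\rho=\max(|\xi|,|\eta|^{1/3}).\]
Identity \eqref{res} becomes
\[\Omega_0=\tfrac12\xi_1\xi_2\xi_3(\sigma_0^2-\sigma^2),\qquad\sigma_0^2=3\theta+\tfrac1{18}(\xi_1^2+\xi_2^2+\xi_3^2).\]
The errors in \eqref{taylor} are $O(\eps\nu^{-15}+\sqrt\eps\nu^{-7})=O(\nu^3)$. In \eqref{basic}, Lemma \ref{nonKP}, Proposition \ref{reduction}, \eqref{ta}, \eqref{tb} and the proof of Theorem \ref{main}, only absolute powers of $K$ change. For instance, $K^8$ becomes $K^{12}$ in Section 7. It remains to prove the analogues of Corollary \ref{B} and Lemma \ref{onestep}.

\smallskip\noindent$\bullet$ {\bf The energy bound.} We use only Step 2 of Lemma \ref{KPbound}, with $\gamma=\theta/2\ge0$. Add $\frac1{180}|h_{xx}|_2^2$ to $\mathcal E$ and $|h_{xx}|_2^2$ to $X^2$. Since $|h|_2\lesssim1$, the quadratic part of $\mathcal E$ controls $X^2$ up to an additive constant.

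The new term in $\mathcal E'$ is $-\frac1{90}\int h_{xx}F_{xxx}$. It is $O(\xi_0X^2+X)$, because after an integration by parts every term of $\int h_{xx}(h\ell)_{xxx}$ has an $x$-derivative on $\ell$. As in Corollary \ref{B}, we get $\|\rho^3\jb\xi^{-1}f\|_2\lesssim B$. Consequently
\[A(R)\lesssim B\jb R^{-2},\qquad\|f\|_1\lesssim B\log K.\]
By \eqref{tb}, estimate \eqref{tc} now holds with the constant $S=B\log K$, and we take $\Sigma=TS$.

\smallskip\noindent$\bullet$ {\bf The flux.} In the weight, replace $(\Gamma K_j)^2$ by $(\Gamma K_j)^3$, and take $\mathcal P=\{|\xi|^3/12\le|\eta|\le|\xi|^3\}$. Then \eqref{flat} holds with the same replacement, and \eqref{M} holds with $|\eta_1|/K^2$ in place of $|\eta_1|/K$. Steps 1 and 2 of Lemma \ref{onestep} give the same bounds as before.

In Step 3 we have $|s_1|\le K^{0.31}$, and $\xi_i^2+|s_i|\gtrsim K^2$ for $i=2,3$. So \eqref{large} becomes $|\xi_i|(\sigma_0+|\sigma|)\gtrsim K^2$. If $\sigma_0/2\le|\sigma|\le2\sigma_0$, then $|\xi_i|\gtrsim K$ and $\sigma_0=(\frac13+o(1))|\xi_i|$ for $i=2,3$. Hence $k_2,k_3\in\mathcal P$ and $|M|\lesssim K^{-1.7}$. For all other $\sigma$ we have $|\Omega|\gtrsim K^{3.99}$, and we use \eqref{NF}. In both cases $|I|\lesssim TBK^{-1}A^2$.

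In Step 4, the Cauchy-Schwarz inequality replaces Lemma \ref{LW}. Fix the frequency with the largest $N_i$, and label it $k_3$ for this computation only. Then $dk_1=|\xi_1\xi_2|\,d\xi_1d\sigma$. Since $|\sigma_0^2-\sigma^2|\ge\sigma_0\big||\sigma|-\sigma_0\big|$ and $\sigma_0\gtrsim N$,
\[\int\jb{\Omega_0}^{-2}dk_1\lesssim\int\frac{d\xi_1}{|\xi_3|\sigma_0}\lesssim\frac{\min N_i}{N^2}\lesssim\frac R{N^2}.\]
In the original labelling, $\sum_{\mathcal J}\|\varphi_{1,\mathcal J}\|_2\lesssim\jb N\Sigma BR^{-2}$. So each dyadic piece contributes at most
\[C\min(R,N)\frac{R^{1/2}}N\jb N\Sigma\frac B{R^2}A^2\lesssim\Sigma BK^{-1/20}A^2.\]
This gives Lemma \ref{onestep}, hence Proposition \ref{flux} and the theorem.
\end{proof}

\end{document}
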